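\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Partial Frobenius and slopes]{A partial Frobenius bounds the
slopes of varieties with trivial Chow group of 0-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$ and a smooth,
projective, integral $k$-scheme $X$ of dimension $d$. Write $\Omega$
for an algebraic closure of $k(X)$, $\bar k$ for the algebraic closure
of $k$ in $\Omega$, and $\bar X=X\times_k\bar k$. We consider the
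condition
\begin{gather}\label{hyp}
CH_0(X_\Omega)\otimes\Q\cong\Q,
\end{gather}
which holds in particular when $CH_0(X_\Omega)=\Z$. An argument of
S.~Bloch (\cite{B}, Appendix to Lecture 1; see also \cite{BS}) turns it
into a rational equivalence
\begin{gather}\label{dec}
N\cdot\Delta\sim N\cdot(x\times\bar X)+\Gamma
\end{gather}
on $\bar X\times\bar X$. Here $\Delta$ is the diagonal, $N\ge1$ is an
integer, $x\in X(\bar k)$, and $\Gamma$ is a $d$-cycle with integer
coefficients, none of whose components dominates the second factor.

The argument runs as follows. Taking degrees on the connected
components of $X_\Omega$, one deduces from \eqref{hyp} that $X$ is
geometrically connected and that classes of degree $0$ in
$CH_0(X_\Omega)$ are torsion. Let $M\subset\Omega$ be the function
field of $\bar X$. On the generic fibre $X_M$ of the second projection,
$\Delta-x\times\bar X$ restricts to a $0$-cycle $z$ of degree $0$. Its
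class is torsion over $\Omega$, hence over a finite extension of $M$,
hence, by push-forward, over $M$. So $Nz=\sum\operatorname{div}(g_j)$
for some $N\ge 1$ and some rational functions $g_j$ on curves in $X_M$.
Taking the divisors of the $g_j$ on the closures of these curves in
$\bar X\times\bar X$ gives \eqref{dec}.

Let $W=W(k)$ and $K=W[1/p]$. The absolute Frobenius of $X$ induces a
semilinear operator $\varphi$ on the crystalline cohomology
$H^i(X/K)=H^i(X/W)\otimes_WK$. This note gives a short proof of the
following result of H.~Esnault (\cite{Es}, Theorem 1.1).

\begin{thm}\label{thm:main}
Assume that $CH_0(X_\Omega)=\Z$, or only that \eqref{hyp} holds. Then,
for every $i>0$, all slopes of $\varphi$ on $H^i(X/K)$ are $\ge1$.
\end{thm}

When $k=\F_q$ with $q=p^t$, the $p$-adic valuations of the eigenvalues
of $\varphi^t$ are the slopes multiplied by $t$. In the trace formula
$|X(k)|=\sum_i(-1)^i\Tr(\varphi^t|H^i(X/K))$ (\cite{Be}, Chapter VII),
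the term $i=0$ equals $1$, and the theorem puts the other terms in
$qW$. This gives

\begin{cor}\label{cor:point}
If $k=\F_q$ and \eqref{hyp} holds, then $|X(k)|\equiv1\pmod q$. In
particular $X(k)$ is not empty.
\end{cor}

Condition \eqref{hyp} is satisfied as soon as any two closed points of
$X_\Omega$ lie on a connected chain of rational curves. By the theorem
of Campana and Koll\'ar--Miyaoka--Mori (\cite{Ko}, V.2.13), this is the
case if $X$ is Fano, that is, geometrically connected with
$\omega_X^{-1}$ ample. As in \cite{Es}, one obtains

\begin{cor}\label{cor:fano}
Suppose that $k$ is finite, and that $X$ is Fano or merely that
$X_\Omega$ is rationally chain connected. Then $X(k)$ is not empty.
\end{cor}

The difficulty in Theorem \ref{thm:main} is to control $\Gamma$, whose
image $D$ in the second factor may be singular. Esnault uses rigid
cohomology with supports in $D$, purity, and the nonnegativity of the
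slopes of open smooth varieties (see also \cite{CL}). M.~Kim \cite{Ki}
uses an alteration and the logarithmic de Rham--Witt complex.
A.~Chatzistamatiou and K.~R\"ulling \cite{CR} construct an action of
correspondences on Hodge--Witt cohomology. The $\ell$-adic proofs of
Corollary \ref{cor:point} rest on Deligne's integrality theorem. The
shortest earlier route known to us is to replace the components of $D$
by smooth varieties, by means of de Jong's theorem \cite{dJ}, so that
the action of $\Gamma$ factors through a Tate twist. This is the method
of B.~Kahn \cite{Kah} and of N.~Fakhruddin and C.~S.~Rajan \cite{FR}.

We replace this step by the computation of the degree of a field
extension. If one pushes $\Gamma$ forward by the $n$-th Frobenius of
the \emph{first factor only}, the result is divisible by $p^n$
\emph{as a cycle}. The theorem follows at once, since $N$ does not
depend on $n$. Only the generic points of $\Gamma$ matter, so there is
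no need for alterations, for the slope spectral sequence, or for the
cohomology of any open or singular variety. The same computation
produces the rational point of Corollaries \ref{cor:point} and
\ref{cor:fano} with no cohomology at all, as we show in Section
\ref{sec:comments}.

The idea of deriving a bound on slopes from \eqref{dec} is Esnault's,
and she attributes to Kim the idea of looking for rational points
through crystalline cohomology. It is classical that the full Frobenius
multiplies $d$-cycles by $p^d$; C.~Soul\'e \cite{So} exploited this
over finite fields, and Lemma \ref{lem:div} is a relative form of it.
It is also standard to read slopes from the divisibility of high powers
of $\varphi$ (\cite{Kat}, 1.4). We have not seen these two facts
combined with \eqref{dec} before.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Slopes are defined after extension of scalars to $W(\bar k)[1/p]$, and
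crystalline cohomology commutes with this extension. So we assume
$k=\bar k$ throughout this section.

Let $Y$ be a smooth projective connected $k$-variety. Call a class in
$H^*(Y/K)$ \emph{integral} if it comes from $H^*(Y/W)$. Pull-backs and
cup products of integral classes are integral. For an $m$-cycle $Z$ on
$Y$ with integer coefficients and $\alpha\in H^{2m}(Y/K)$, put
$\int_Z\alpha=\Tr_Y(\cl(Z)\cup\alpha)\in K$. We use the following basic
properties of the trace (\cite{Be}, Chapter VII) and of the cycle class
(\cite{Gr}, Chapter II, and \cite{GM}).
\begin{enumerate}
\item[(a)] The pairing $(a,b)\mapsto\int_Ya\cup b$ between $H^i(Y/K)$
and $H^{2\dim Y-i}(Y/K)$ is nondegenerate.
\item[(b)] The number $\int_Z\alpha$ is additive in $Z$ and depends
only on the rational equivalence class of $Z$. For a $k$-morphism
$g\colon Y\to Y'$ of such varieties and $\beta\in H^{2m}(Y'/K)$, one
has $\int_Zg^*\beta=\int_{g_*Z}\beta$.
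\item[(c)] If $\alpha$ is integral, then $\int_Z\alpha\in W$.
\end{enumerate}
The first two hold in every Weil cohomology. The third holds because
the trace and the cycle class are defined over $W$.

For $n\ge1$, let $X_n$ be the base change of $X$ by the automorphism
$\lambda\mapsto\lambda^{p^n}$ of $k$. The $n$-th power of the absolute
Frobenius factors as
\[
X\xrightarrow{\ f_n\ }X_n\xrightarrow{\ w_n\ }X,
\]
where the relative Frobenius $f_n$ is a finite $k$-morphism and $w_n$
is the projection. Thus $\varphi^n=f_n^*w_n^*$. We claim that the cycle
$\Gamma$ of \eqref{dec} satisfies
\begin{gather}\label{div}
(f_n\times1)_*\Gamma=p^n\,\Gamma_n
\end{gather}
for some cycle $\Gamma_n$ on $X_n\times X$ with integer coefficients.

Grant this for the moment. Let $i>0$, and let $a\in H^i(X/K)$ and
$b\in H^{2d-i}(X/K)$ be integral. We integrate the class
\[
p_1^*\varphi^n(a)\cup p_2^*b=(f_n\times1)^*(p_1^*w_n^*a\cup p_2^*b)
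\]
over both sides of \eqref{dec}, where $p_1,p_2$ denote the projections.
Its restriction to $\Delta$ is $\varphi^n(a)\cup b$. Its restriction to
$x\times X$ is zero, because $H^i(x/K)=0$. So (b), \eqref{div} and (c)
give
\begin{gather}\label{key}
N\int_X\varphi^n(a)\cup b
=p^n\int_{\Gamma_n}p_1^*w_n^*a\cup p_2^*b\ \in\ p^nW.
\end{gather}

Now let $r/s$ be a slope of $H^i(X/K)$, with $r,s\in\Z$ and $s\ge1$. By
the Dieudonn\'e--Manin classification \cite{Ma}, there is a class
$a\ne0$ with $\varphi^s(a)=p^ra$. By (a), there is a class $b$ with
$u=\int_Xa\cup b\neq0$. After multiplying them by a power of $p$, we
may assume that $a$ and $b$ are integral. For $n=sm$, formula
\eqref{key} reads
\[
Nu\in p^{(s-r)m}W.
\]
This holds for all $m\ge1$, and $Nu\ne0$. Hence $r/s\ge1$.

It remains to prove \eqref{div}. Each component of $\Gamma$ has an
image of dimension $\le d-1$ under $p_2$, so it suffices to show

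\begin{lem}\label{lem:div}
Let $Z\subset X\times X$ be an integral closed subscheme of dimension
$d$, and let $e=\dim p_2(Z)$. Then the cycle $(f_n\times1)_*[Z]$ is
divisible by $p^{n(d-e)}$.
\end{lem}

\begin{proof}
Put $Q=p^n$. A finitely generated extension $E/k$ of transcendence
degree $\delta$ satisfies $[E:E^Q]=Q^\delta$. Indeed, this is clear for
a purely transcendental extension $E_0/k$, and it passes to a finite
extension $E/E_0$ because $[E^Q:E_0^Q]=[E:E_0]$.

Let $Z'$ be the image of $Z$ under $f_n\times 1$, and let $L'\subset L$
be the function fields of $Z'$ and $Z$. By definition,
$(f_n\times1)_*[Z]=[L:L']\,[Z']$. Let $E_1,E_2\subset L$ be the
function fields of $p_1(Z)$ and $p_2(Z)$. Since $k$ is perfect, the
local functions on $X$ which are pulled back by $f_n$ are exactly the
$Q$-th powers. Therefore
\[
L=E_1E_2,\qquad L'=E_1^QE_2=L^QE_2.
\]
A basis of $E_2$ over $E_2^Q$ spans $L'$ over $L^Q$, so
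$[L':L^Q]\le Q^e$. As $[L:L^Q]=Q^d$, the degree $[L:L']$ is a power of
$p$ and is at least $Q^{d-e}$.
\end{proof}

\section{Comments}\label{sec:comments}

To find a rational point, intersection numbers suffice. Let $k=\F_q$
with $q=p^t$, assume \eqref{hyp}, and put $\nu_m=|X(\F_{q^m})|$. Since
$X$ is defined over $\F_q$, the variety $\bar X_{tm}$ is identified
with $\bar X$, and $f_{tm}$ with the $m$-th power of the Frobenius
endomorphism $F$ of $\bar X$. Push \eqref{dec} forward by $F^m\times1$
and intersect with $\Delta$. The diagonal is sent to the transposed
graph of $F^m$. This graph meets $\Delta$ in $\nu_m$ points,
transversally because $dF=0$. The cycle $x\times\bar X$ is sent to
$F^m(x)\times\bar X$, which meets $\Delta$ transversally in one point.
So \eqref{div} gives
\begin{gather}\label{count}
N(\nu_m-1)\equiv0\pmod{q^m}\qquad\text{for all }m\ge1.
\end{gather}
Take for $m$ a power of $p$ such that $q^m>N$. Then \eqref{count}
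forces $\nu_m\equiv1\pmod p$. The $p$-group
$\operatorname{Gal}(\F_{q^m}/\F_q)$ acts on $X(\F_{q^m})$ with fixed
set $X(\F_q)$. Hence
\[
|X(\F_q)|\equiv\nu_m\equiv1\pmod p,
\]
and $X$ has a rational point. If $N$ is prime to $p$, the case $m=1$ of
\eqref{count} is already the congruence modulo $q$. For general $N$ we
obtain that congruence from Theorem \ref{thm:main}. Kahn \cite{Kah}
also counts points by intersection numbers, but he needs de Jong's
theorem and, as he points out, a Weil cohomology for one integrality
statement.

Property (c) is only a convenience. The proof of Theorem
\ref{thm:main} works if one merely knows (a), (b), and that the trace
of a \emph{smooth} projective variety sends integral classes to $W$.
This follows from a classical way of smoothing cycles (compare
\cite{Kl}, \cite{KV}). Let $k=\bar k$ and $d\ge1$, and let $Z$ be an
integral closed subscheme of codimension $d$ in $Y=X_n\times X$. In
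$CH^d(Y)$ one has $(d-1)!\,[Z]=\pm c_d(\sO_Z)$ (\cite{Fu}, Example
15.3.1). A finite locally free resolution of $\sO_Z$ expresses this
class as a polynomial with integer coefficients in Segre classes of
vector bundles. Each monomial is the push-forward of a product of
divisor classes on a fibre product $P$ of projective bundles over $Y$.
Write each divisor class as a difference of very ample ones. By
Bertini's theorem, the product becomes an integer combination of smooth
subvarieties of $P$. By (b), it follows that
$(d-1)!\int_Z\alpha\in W$ for integral $\alpha$. So \eqref{key} holds
with $(d-1)!\,p^{-n}N\int_X\varphi^n(a)\cup b\in W$ as its conclusion.
This suffices, since $(d-1)!$ does not depend on $n$.

Lemma \ref{lem:div} also covers supports of higher codimension, which
are discussed in \cite{Es}, Section 3. Let $k=\bar k$, and let $\Gamma$
be any $d$-cycle on $X\times D$, where $D\subset X$ is closed of
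codimension $\ge\kappa$. Then \eqref{div} holds with $p^{\kappa n}$ in
place of $p^n$. If $a,b$ are integral classes of complementary degrees
and $\varphi^s(a)=p^ra$, one obtains
\[
\int_\Gamma p_1^*a\cup p_2^*b\in p^{(\kappa s-r)m}W
\qquad\text{for all }m\ge1.
\]
The integral therefore vanishes when $r/s<\kappa$. Such classes $a$
span the part of $H^*(X/K)$ of slopes $<\kappa$, so the correspondence
$\Gamma$ annihilates this part.

\end{document}
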